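# A short proof of the Goodearl–Yakimov theorem on quantum nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov proved that a symmetric quantum nilpotent algebra, under two conditions on scalars, is a quantum cluster algebra equal to its upper quantum cluster algebra. We give a short proof from the definitions. One induction on the number of generators produces the prime elements, the exchange matrix and the equality with the upper bound. It uses neither symmetry nor noncommutative unique factorization. We also include a short proof of the quantum Laurent phenomenon in the form required.

## 1. Introduction

Let $K$ be a field of any characteristic. We write $f\sim g$ if $f\in K^*g$, and $y^a=y_1^{a_1}\cdots y_N^{a_N}$ for $a\in\mathbb Z^N$.

### 1.1. Quantum nilpotent algebras

A *quantum nilpotent algebra*, or CGL extension, is an iterated Ore extension
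$$R=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational action of a torus $H$ by automorphisms, such that:

- each $x_k$ is *homogeneous*, that is, an $H$-eigenvector;
- each $\delta_k$ is locally nilpotent;
- $\sigma_k$ is the action of some $h_k\in H$, and $h_k\cdot x_k=\lambda_kx_k$ with $\lambda_k$ not a root of unity.

Let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$, put $\delta_1=0$, and write $h_k\cdot x_l=\lambda_{kl}x_l$ for $l<k$. The character of $H$ on a homogeneous element is its *weight*.

The algebra is *symmetric* if the reverse order of generators also gives such a presentation, with data $\sigma_k^*,\delta_k^*,h_k^*,\lambda_k^*$. Let $\Xi_N$ be the set of $\tau\in S_N$ for which every $\tau([1,k])$ is an interval. If $R$ is symmetric, each $\tau\in\Xi_N$ gives a quantum nilpotent presentation in the order $x_{\tau(1)},\dots,x_{\tau(N)}$ (Lemma 6).

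A nonzero nonunit $f\in R$ is *prime* if $fR=Rf$ and $R/fR$ is a domain. We prove in Section 3 that $R_k$ has, up to a scalar, exactly one homogeneous prime $y_k$ outside $R_{k-1}$, and that
$$y_k=y_{p(k)}x_k-c_k,\qquad c_k\in R_{k-1},\quad y_{-\infty}:=1.$$
Here $p$ is the predecessor function of a partition of $[1,N]$ into *classes*. Let $s$ be its successor function and $\eta(k)$ the class of $k$. Missing predecessors and successors are $-\infty$ and $+\infty$. Put
$$\mathbf{ex}=\{k:s(k)\ne+\infty\},\qquad \bar e_k=e_k+e_{p(k)}+e_{p^2(k)}+\cdots,$$
and extend $a\mapsto\bar a$ linearly. Let $\Omega$ be the alternating bicharacter of $\mathbb Z^N$ with $\Omega(e_k,e_l)=\lambda_{kl}$ for $k>l$. The two conditions on scalars are as follows.

**(A)** $K$ contains square roots $\sqrt{\lambda_{kl}}$ which generate a group with no element of order $2$.

**(B)** There are positive integers $D_C$, one for each class, with $(\lambda_k^*)^{D_{\eta(l)}}=(\lambda_l^*)^{D_{\eta(k)}}$ for all $k,l\in\mathbf{ex}$.

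### 1.2. Quantum cluster algebras

We use the multiparameter version [GY17, Chapter 2] of the definitions in [BZ]. A *quantum seed* $\Sigma=(M,B)$ in a division algebra $F$ consists of the following.

- A map $M:\mathbb Z^N\to F$ with $M(a)M(a')=\rho(a,a')M(a+a')$, where $\rho$ is an alternating bicharacter. The $M(a)$ are linearly independent, and their span has division ring of fractions $F$.
- An integer $N\times\mathbf{ex}$ matrix $B=(b_{jk})$ with skew-symmetrizable $\mathbf{ex}\times\mathbf{ex}$ part. Its columns satisfy $\rho(b^k,a)=\nu_k^{a_k}$, where $\nu_k$ is not a root of unity.

The $M(e_j)$ are the *cluster variables*, and those with $j\notin\mathbf{ex}$ are *frozen*.

For $k\in\mathbf{ex}$ and a sign $\varepsilon$, put $g_\varepsilon=-e_k+[-\varepsilon b^k]_+$, where $[\ ]_+$ is the coordinatewise positive part. Let $E$ send $e_k$ to $g_\varepsilon$ and fix the other $e_j$. The *mutation* $\mu_k\Sigma=(M',B')$ is given by
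$$M'(e_k)=M(g_+)+M(g_-),\qquad M'(e_j)=M(e_j)\ \ (j\ne k),\qquad \rho'(a,a')=\rho(Ea,Ea'),$$
$$b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\ b_{ij}+[-\varepsilon b_{ik}]_+b_{kj}+b_{ik}[\varepsilon b_{kj}]_+&\text{otherwise.}\end{cases}\tag{1}$$
This operation is independent of $\varepsilon$ and is an involution on quantum seeds.

The algebra $\mathcal A(\Sigma)$ is generated by the cluster variables of all seeds mutation equivalent to $\Sigma$. The algebra $\mathcal U(\Sigma)$ consists of the elements which, in each of these seeds, are Laurent polynomials with no negative powers of frozen variables.

### 1.3. The theorem

Let $y_{\tau,1},\dots,y_{\tau,N}$ be the primes of the presentation given by $\tau\in\Xi_N$. We reindex them as follows. If $k$ is the $i$-th smallest element of a class $C$, and $j$ is the $i$-th smallest element of $\tau^{-1}(C)$, put $Y_{\tau,k}=y_{\tau,j}$. In particular $Y_{\mathrm{id},k}=y_k$.

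**Theorem A** (Goodearl–Yakimov). *Let $R$ be a symmetric quantum nilpotent algebra satisfying (A) and (B).*

1. *For each $\tau\in\Xi_N$ and $k\in\mathbf{ex}$ there is a unique $b\in\mathbb Z^N$ such that $Y_\tau^b$ is fixed by $H$, commutes with $Y_{\tau,j}$ for $j\neq k$, and satisfies $Y_\tau^b\,Y_{\tau,k}=\lambda_k^*\,Y_{\tau,k}Y_\tau^b$. Let $B_\tau$ be the matrix with these columns.*
2. *There are mutation equivalent quantum seeds $\Sigma_\tau=(M_\tau,B_\tau)$ in $\operatorname{Fract}R$, for $\tau\in\Xi_N$, with $M_\tau(e_k)\sim Y_{\tau,k}$ for all $k$.*
3. *$R=\mathcal A(\Sigma_{\mathrm{id}})=\mathcal U(\Sigma_{\mathrm{id}})$, and a scalar multiple of each $x_k$ is a cluster variable.*

The seed $\Sigma_{\mathrm{id}}$ is constructed canonically from the presentation and the square roots in (A). We will see that $y^ay^{a'}=\Omega(\bar a,\bar a')y^{a'}y^a$, so for $\tau=\mathrm{id}$ part 1 is the system defining the exchange matrix in [GY14]. Theorem A is thus the main theorem of [GY14], with the reindexing and the meaning of $B_\tau$ made precise as in [GY17, Theorem 8.2].

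### 1.4. Previous work and what is new

The theorem was announced in [GY14] and proved in the article [GY16] together with the memoir [GY17]. That proof starts from the equivariant unique factorization theorem of Launois, Lenagan and Rigal [LLR] and classifies the homogeneous primes. It then normalizes the primes of all interval subalgebras simultaneously, constructs the exchange matrix along a chain of permutations, and invokes the quantum Laurent phenomenon. I know of no other proof, and it is the one cited in the recent paper [Y].

The closest later work is by Liu, Lu and Mi [LLM, Theorem A], on Poisson CGL extensions in characteristic zero. Without assuming symmetry, they read each column of the exchange matrix from one monomial of $c_{s(k)}$. Under conditions on scalars, and after changing signs of columns, they obtain an upper cluster algebra. Their work builds on the Poisson prime element theory of [GY23], and refers to it for mutation equivalence and for equality with the cluster algebra. The same monomial and sign changes appear below.

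The proof given here has three main simplifications.

- We take *equality with the upper bound* as the induction hypothesis. It forces the next skew derivation to be inner on the quantum torus, by an element with at most one polar term. This term gives both the next prime and the next exchange relation. Unique factorization is never used.
- Only the initial seed has to be normalized, and this is a triangular system of equations. The other seeds follow from a rigidity lemma.
- Mutation invariance of the upper bound follows from one conjugation in a completion.

Besides the definitions in §1.2, we use only textbook facts on Ore extensions and skew Laurent series [GW]. The proof also gives the following extension, whose first assertion is a quantum counterpart of the result of [LLM].

**Theorem B.** *Every quantum nilpotent algebra $R$ satisfying (A) equals $\mathcal U(\Sigma)$ for a quantum seed with $M(e_k)\sim y_k$. If $R$ is symmetric, then also $R=\mathcal A(\Sigma)$. Condition (B) is not needed.*

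Several ideas are borrowed. Upper bounds come from [BFZ, BZ]. The decomposition of skew derivations of a quantum torus into homogeneous parts appears in [GY16, J]. Mutation as conjugation by a quantum dilogarithm is due to Fock and Goncharov [FG]. Comparing primes after swapping adjacent generators is from [GY17].

## 2. Charts

A *chart* in a division algebra $F$ consists of:

- nonzero elements $y_1,\dots,y_N$ which commute up to scalars and whose Laurent monomials $y^a$ are linearly independent;
- a set $\mathbf{ex}\subseteq[1,N]$;
- for each $k\in\mathbf{ex}$, an element $u_k\sim y^{b^k}$ and a scalar $q_k\in K^*$, not a root of unity, with
$$u_ky^a=q_k^{a_k}y^au_k\qquad(a\in\mathbb Z^N).\tag{2}$$

Let $T$ be the span of the $y^a$. A *term* is a nonzero scalar multiple of a monomial. Since $\mathbb Z^N$ can be ordered, a product in $T$ is a term only if its factors are terms.

The *$k$-degree* of $y^a$ is $a_k$. Let $L_k\subseteq T$ be the part of $k$-degree zero. For $k\in\mathbf{ex}$, the components of the $k$-grading are the eigenspaces of conjugation by $u_k$. In particular $u_k\in L_k$. Equation (2) also shows that the vectors $b^k$ are linearly independent.

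For $k\in\mathbf{ex}$ put $w_k=y_k^{-1}(1+u_k)$. Using angle brackets for generated subalgebras, define
$$U_k=\begin{cases}\langle L_k,y_k,w_k\rangle&k\in\mathbf{ex},\\ \langle L_k,y_k\rangle&k\notin\mathbf{ex},\end{cases}\qquad\qquad V=T\cap\bigcap_kU_k .$$
We call $V$ the *upper bound* of the chart.

**Lemma 1.**

(a) *$U_k$ is graded by $k$-degree. Its component of degree $n\ge0$ is $L_ky_k^n$. Its component of degree $-n<0$ is $L_kw_k^n$ if $k\in\mathbf{ex}$, and zero otherwise.*

(b) *A term lies in $U_k$ if and only if its $k$-degree is nonnegative.*

(c) *$U_k$ is generated by $V$ and $L_k$.*

*Proof.* The elements $y_k$ and $w_k$ normalize $L_k$, and $y_kw_k,\,w_ky_k\in L_k$. This gives (a). Part (b) follows because $w_k$ is not a term. For (c), note that $y_k\in V$, and that $y^aw_k\in V$ when $a_k=0$ and all other $a_j$ are large. ∎

**Lemma 2** (rigidity). *Suppose that two charts have the same upper bound, that $k$ is exchangeable in both, and that their variables satisfy $\tilde y_j\sim y_j$ for $j\ne k$. Then either $\tilde y_k\sim y_k$ or $u_k\tilde y_k=q_k^{-1}\tilde y_ku_k$.*

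*Proof.* The charts have the same $L_k$, and hence the same $U_k$ by Lemma 1(c). Since $u_k$ is a term in both charts, $\tilde y_k$ is an eigenvector for conjugation by $u_k$. So it has a single $k$-degree $n$ in $T$, and $\tilde w_k$ has degree $-n$. By Lemma 1(a) for the second chart, every degree occurring in $U_k$ is a multiple of $n$. Hence $n=\pm1$.

The case $n=-1$ is the second alternative. If $n=1$, then $L_k\tilde y_k=L_ky_k$, so $\tilde y_k=ty_k$ for a term $t\in L_k$. Lemma 1(b), applied to $ty_k\in V$ in the first chart and to $t^{-1}\tilde y_k\in V$ in the second, shows that both $t$ and $t^{-1}$ have nonnegative exponents. Thus $t\in K^*$. ∎

## 3. Every quantum nilpotent algebra is an upper bound

This section uses neither symmetry nor conditions (A) and (B).

**Proposition 3.** *Let $R$ be a quantum nilpotent algebra. There are a partition of $[1,N]$ and a chart in $\operatorname{Fract}R$, with $\mathbf{ex}=\{k:s(k)\neq+\infty\}$, such that $V=R$ and the following hold.*

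(a) *$y_k=y_{p(k)}x_k-c_k$ with $c_k\in R_{k-1}$. We have $p(k)=-\infty$ exactly when $\delta_k=0$, and then $y_k=x_k$.*

(b) *$z_k=y_{p(k)}^{-1}y_k$ has the weight of $x_k$, and $z_kz_l=\lambda_{kl}z_lz_k$ for $l<k$. Consequently the $y_k$ are homogeneous and $y^ay^{a'}=\Omega(\bar a,\bar a')y^{a'}y^a$.*

(c) *For $k\in\mathbf{ex}$, the element $u_k$ is $H$-fixed, $q_k=\lambda_{s(k)}^{-1}$, and $b^k\in e_{s(k)}+\sum_{j<s(k)}\mathbb Ze_j$.*

(d) *Every $H$-fixed central term of $T$ is a scalar.*

*For $R_k$, the construction gives $y_1,\dots,y_k$ and the restricted partition.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. Mark the objects belonging to $R^\circ=R_{N-1}$ by $\circ$, and drop the subscript $N$ from $x,\sigma,\delta,h,\lambda$.

Extend $\sigma$ to $T^\circ$ as the action of $h$, and put $\delta(f)=xf-\sigma(f)x$. Since
$$\delta(y_j^{-1})=-\sigma(y_j)^{-1}\delta(y_j)y_j^{-1},$$
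Lemma 1(c) shows that $\sigma^{\pm1}$ and $\delta$ preserve $T^\circ$ and each $U_k^\circ$. The powers of $x$ are left linearly independent over $T^\circ$, as one sees by clearing monomial denominators. So for each of these algebras $S$ we have a subalgebra $S[x]=\bigoplus_{n\ge0}Sx^n$.

**Step 1: $\delta$ is inner on $T^\circ$.** Write $\delta$ as a finite sum of $\sigma$-derivations $\delta^{(m)}$, $m\in\mathbb Z^{N-1}$, with $\delta^{(m)}(y^a)\in Ky^{a+m}$. Only those $m$ occur for which $y^m$ has the weight of $x$. For such $m$, define a character $\gamma_m$ of $\mathbb Z^{N-1}$ by
$$y^my^a=\gamma_m(a)\,\sigma(y^a)y^m.$$
Since $\sigma(y^m)=\lambda y^m$, any two such exponents satisfy
$$\gamma_m(m)=\lambda^{-1},\qquad \gamma_m(m')\gamma_{m'}(m)=\lambda^{-2}.\tag{3}$$

Write $\delta^{(m)}(y^a)=\alpha(a)\sigma(y^a)y^m$. The Leibniz rule gives $\alpha(a+a')=\alpha(a)\gamma_m(a')+\alpha(a')$. Interchanging $a$ and $a'$, we get
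$$\alpha(a)(\gamma_m(a')-1)=\alpha(a')(\gamma_m(a)-1).$$
Take $a'=m$. By (3), $\alpha=\kappa_m(\gamma_m-1)$ for a scalar $\kappa_m$. Hence $d=\sum_m\kappa_my^m$ satisfies
$$\delta(y^a)=dy^a-\sigma(y^a)d=\sum_m\kappa_m(\gamma_m(a)-1)\,\sigma(y^a)y^m.\tag{4}$$
We have $d=0$ exactly when $\delta=0$. The element $z=x-d$ has the weight of $x$, and $zf=\sigma(f)z$ for $f\in T^\circ$.

**Step 2: $d\in U_k^\circ$ for every $k\in\mathbf{ex}^\circ$.** Let $d_n$ be the component of $d$ of $k$-degree $n$. Since $\sigma(u_k)=u_k$,
$$U_k^\circ\ni\delta(u_k)u_k^{-1}=d-u_kdu_k^{-1}=\sum_n(1-q_k^n)d_n.$$
As $U_k^\circ$ is graded, it contains $d_n$ for every $n\ne0$. It also contains $d_0\in L_k^\circ$.

**Step 3: $d$ has at most one pole.** A *pole* is a pair $(k,m)$ with $k\in[1,N-1]\setminus\mathbf{ex}^\circ$, $\kappa_m\ne0$ and $m_k<0$.

Let $(k,m)$ be a pole. Each $\delta(y_i)$ lies in $U_k^\circ$, so it has no terms of negative $k$-degree. By (4), $\gamma_m(e_i)=1$ for all $i\neq k$, and also for $i=k$ if $m_k\le-2$. Since $\gamma_m(m)=\lambda^{-1}\neq1$, we conclude that
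$$m_k=-1,\qquad\gamma_m(a)=\lambda^{a_k}.\tag{5}$$

Let $(k',m')$ also be a pole. By (3) and (5), $m'_k+m_{k'}=-2$. Both summands are at least $-1$ by (5), so both equal $-1$. Thus $(k,m')$ is a pole too, and (5) gives
$$\lambda^{a_{k'}}=\gamma_{m'}(a)=\lambda^{a_k}=\gamma_m(a)\qquad\text{for all }a.$$
Therefore $k=k'$, and $y^{m-m'}$ is central in $T^\circ$. It is also $H$-fixed, so $m=m'$ by (d).

**Step 4: the new chart.** If there is no pole, then $d\in V^\circ=R^\circ$. From $\delta(d^n)=(1-\lambda^n)d^{n+1}$ we get
$$\delta^n(d)=(1-\lambda)\cdots(1-\lambda^n)\,d^{n+1},$$
so local nilpotence forces $d=0$. In this case put $p=p(N)=-\infty$, so that $N$ starts a new class.

Otherwise let $(p,m)$ be the pole, and put $p(N)=p$. This appends $N$ to the class whose last element was $p$. Write $d=t+d^+$, where $t=\kappa_my^m$ and $d^+\in U_p^\circ$.

In both cases $d\in U_k^\circ$ for all $k\ne p$, and $c_N=y_pd$ lies in $V^\circ=R^\circ$. Define
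$$y_N=y_pz=y_px-c_N.$$
The powers of $z$ are independent over $T^\circ$, so the monomials in $y_1,\dots,y_N$ form a basis of $T=\bigoplus_{n\in\mathbb Z}T^\circ z^n$. Properties (a) and (b) follow from Step 1.

Each old $u_k$ commutes with $z$, being $H$-fixed, and with $y_p$, since $k\ne p$. Hence it still satisfies (2).

If $p\ne-\infty$, define the $H$-fixed term $u_p=t^{-1}z$. By (5), $u_py^a=\lambda^{-a_p}y^au_p$ for $a\in\mathbb Z^{N-1}$. From $zt=\lambda tz$ we get $u_pz=\lambda zu_p$, so $u_p$ commutes with $y_N=y_pz$. This proves (2) and (c), with $q_p=\lambda^{-1}$. Moreover,
$$x=t+z+d^+=(ty_p)\,w_p+d^+,\tag{6}$$
and $ty_p$ is a unit of $L_p^\circ$.

For (d), suppose $y^az^n$ is central and $H$-fixed, with $a\in\mathbb Z^{N-1}$. Since it commutes with $z$, the element $h$ fixes $y^a$. Hence $\lambda^n=1$ and $n=0$. Then $a=0$ by induction.

**Step 5: $V=R$.** We have $U_N=\bigoplus_{n\ge0}T^\circ z^n=T^\circ[x]$. We claim that
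$$U_k\cap U_N=U_k^\circ[x]\qquad(k<N).\tag{7}$$

If $k\neq p$, then $y_p$ is a unit of $L_k^\circ$, so $U_k=\bigoplus_{n\in\mathbb Z}U_k^\circ z^n$. The intersection is therefore generated by $U_k^\circ$ and $z$. Since $x-z=d\in U_k^\circ$, this gives (7).

Let $k=p$. Equation (6) shows that $x\in U_p$ and $w_p\in U_p^\circ[x]$. The first fact gives the inclusion $\supseteq$. For the converse, both $U_p$ and $U_N$ are graded by $p$-degree. So it suffices to consider $f\in U_N$ of the form $\ell y_p^n$ or $\ell w_p^n$, with $\ell\in L_p$ and $n\geq0$. The lowest $N$-degree is additive on products, and it is zero for $y_p$ and for $w_p$. Hence
$$\ell\in L_p\cap U_N=\sum_{i\ge0}L_p^\circ y_N^i\subseteq U_p^\circ[x],$$
and so $f\in U_p^\circ[x]$. This proves (7).

Intersecting over $k$ and comparing coefficients of powers of $x$ gives $V=V^\circ[x]=R$. ∎

We now identify the $y_k$ with the primes in the statement of Theorem A.

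**Corollary 4.** *Up to scalars, the homogeneous primes of $R_k$ are the $y_j$ with $j\le k<s(j)$. In particular, $y_k$ is the only one outside $R_{k-1}$.*

*Proof.* We may take $k=N$. Let $j\notin\mathbf{ex}$. Conjugation by $y_j$ fixes every $u_i$, so it preserves every $U_i$. Thus $y_jR=Ry_j$. Taking the component of $j$-degree zero is a homomorphism $R\to L_j$. Its kernel is $y_jR$, because $y_j$ is a unit of $U_i$ for $i\ne j$. So $y_j$ is prime.

Conversely, let $f$ be a homogeneous prime. Choose a nonzero homogeneous $g\in fR$ with the fewest terms. If it had two terms, then by Proposition 3(d) conjugation by some $y_i$ would scale them differently. For a suitable scalar $\kappa$, the element $y_ig-\kappa gy_i\in fR$ would then be nonzero, homogeneous and shorter. Hence $g$ is a term, and so is $f$.

By Lemma 1(b), $f$ has nonnegative exponents. As $R/fR$ is a domain, some $y_j$ lies in $fR$, and Lemma 1(b) gives $f\sim y_j$. Suppose $j\in\mathbf{ex}$. Conjugation by $y_j$ preserves $R$ and $L_j$, and hence $U_j$. Then
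$$w_j-q_j\,y_jw_jy_j^{-1}=(1-q_j)y_j^{-1}$$
lies in $U_j$, contradicting Lemma 1(b). ∎

## 4. The Laurent phenomenon

A quantum seed $\Sigma$ gives a chart, with
$$y_j=M(e_j),\qquad u_k=\nu_k^{-1}M(b^k),\qquad q_k=\nu_k^2.$$
Denote its upper bound by $V(\Sigma)$. Since $g_{-\varepsilon}=g_\varepsilon+\varepsilon b^k$, the mutated variable is
$$y_k'=M(g_\varepsilon)(1+u_k^\varepsilon)\qquad(\varepsilon=\pm1).\tag{8}$$
In particular $U_k=\langle L_k,y_k,y_k'\rangle$.

The next result is due to Berenstein and Zelevinsky [BZ], and to [GY17] in this generality.

**Proposition 5.** *We have $V(\mu_k\Sigma)=V(\Sigma)$ and $\mathcal A(\Sigma)\subseteq V(\Sigma)=\mathcal U(\Sigma)$. Mutation preserves all $q_j$ and sends $u_k$ to a scalar multiple of $u_k^{-1}$. If $H$ acts on $F$, mutation also preserves the property that all $y_j$ are homogeneous and all $u_j$ are $H$-fixed.*

*Proof.* Mark the objects of $\mu_k\Sigma$ by primes. Since $b'^k=-b^k$, we have $u_k'\sim u_k^{-1}$ and $\nu_k'=\rho(-b^k,g_\varepsilon)=\nu_k$. Since mutation is an involution, $U_k'=U_k$. In particular $V\subseteq T'$.

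Fix $j\ne k$, and choose $\varepsilon$ with $\varepsilon b_{jk}\ge0$. Then $E$ preserves the $j$-th coordinate. If $j\in\mathbf{ex}$, skew-symmetrizability gives $\varepsilon b_{kj}\le0$, so (1) yields
$$Eb'^j=b^j,\qquad\text{and hence}\qquad \nu_j'=\nu_j.\tag{9}$$
Under the hypothesis on $H$, equation (8) shows that $M'(a)$ has the weight of $M(Ea)$. Together with (9), this proves the assertion about $H$.

We now show that $V\subseteq U_j'$. The columns of $B$ are independent, so there is a surjection $\omega:\mathbb Z^N\to\mathbb Z$ with $\omega(\varepsilon b^k)>0$, and with $\omega(b^j)=0$ if $j\in\mathbf{ex}$. Grade $T$ by $\omega$. Then $U_j$ is a graded subalgebra.

Write $T=T_0[\xi^{\pm1}]$, a skew Laurent ring with $\xi$ a monomial of degree one. The division ring of skew Laurent series $\operatorname{Fract}(T_0)((\xi))$ contains $T$, and hence $F$. Let $\widehat U_j$ be its subring of series all of whose components lie in $U_j$. Then $\widehat U_j\cap T=U_j$.

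The term $v=u_k^\varepsilon$ has positive $\omega$-degree. It lies in $U_j$, because $\varepsilon b_{jk}\geq0$. Therefore
$$\Psi=\Psi(v)=\sum_{n\ge0}\frac{v^n}{\prod_{i=1}^n(q_k^{-\varepsilon i}-1)}$$
is a **unit of $\widehat U_j$**. It commutes with $y_i$ for $i\ne k$ and satisfies $\Psi(q_k^{-\varepsilon}v)=(1+v)\Psi(v)$. Since $vM(g_\varepsilon)=q_k^{-\varepsilon}M(g_\varepsilon)v$, equation (8) gives $\Psi M(g_\varepsilon)\Psi^{-1}=y_k'$. It follows that
$$M'(a)=\Psi M(Ea)\Psi^{-1}\qquad(a\in\mathbb Z^N),$$
because both sides obey the same product rule and agree on the basis vectors.

As $E$ preserves the $j$-th coordinate, this identity and (9) give $T'=\Psi T\Psi^{-1}$ and $U_j'=\Psi U_j\Psi^{-1}$. If $f\in V\subseteq U_j\cap T'$, then
$$\Psi^{-1}f\Psi\in\widehat U_j\cap T=U_j,$$
so $f\in U_j'$. Thus $V\subseteq V'$, and equality follows by mutating back.

Every seed's variables lie in its upper bound, so $\mathcal A(\Sigma)\subseteq V\subseteq\mathcal U(\Sigma)$.

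Finally, let $f\in\mathcal U(\Sigma)$. It lies in $U_k$ for frozen $k$ by definition. For $k\in\mathbf{ex}$, it lies in $T\cap T'$. Decompose $f$ into eigenvectors for conjugation by $u_k$. The component with eigenvalue $q_k^n$ lies in both $L_ky_k^n$ and $L_k(y_k')^{-n}$, and one of these spaces is contained in $U_k$. So $f\in V$. ∎

## 5. Changing the order of the generators

**Lemma 6.** *Let $R$ be symmetric. Each $\tau\in\Xi_N$ gives a quantum nilpotent presentation of $R$. In it, $x_i$ has eigenvalue $\lambda_i$ if it is adjoined at the right end of the current interval, and $\lambda_i^*$ if it is adjoined at the left end. The set $\Xi_N$ is connected under the moves $\tau\mapsto\tau\circ(k\ \,k{+}1)$ that stay in $\Xi_N$.*

*Proof.* The monomials $x_1^{a_1}\cdots x_N^{a_N}$ form a basis of $R$. By the two presentations, those involving only $x_1,\dots,x_j$ span a subalgebra, and so do those involving only $x_i,\dots,x_N$. Hence those involving only $x_i,\dots,x_j$ span a subalgebra $R_{[i,j]}$.

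We have $\delta_j(R_{[i,j-1]})\subseteq R_{[i,j]}\cap R_{j-1}=R_{[i,j-1]}$, and similarly for $\delta_i^*$. Thus
$$R_{[i,j]}=R_{[i,j-1]}[x_j;\sigma_j,\delta_j]=R_{[i+1,j]}[x_i;\sigma_i^*,\delta_i^*],$$
which gives the presentations.

Encode $\tau$ by the word of length $N-1$ recording whether each step extends the interval to the left or to the right. Changing the first letter is a move, and so is interchanging two adjacent different letters. Repeatedly moving the first "left" to the front and changing it leads to the identity. ∎

**Lemma 7.** *Let $\theta=(k\ \,k{+}1)$. Suppose that both $(x_j)$ and $(\tilde x_j)=(x_{\theta(j)})$ give quantum nilpotent presentations of $R$, for the same action of $H$. Then $\theta$ carries the classes of one to the classes of the other, and:*

(a) *if $k$ and $k+1$ are in different classes, then $\tilde y_j\sim y_{\theta(j)}$ for all $j$;*

(b) *if they are in the same class, then $\tilde y_j\sim y_j$ exactly when $j\ne k$, and $\lambda_{k+1}\tilde\lambda_{k+1}=1$.*

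*Proof.* We have $\tilde R_j=R_j$ for $j\ne k$. Corollary 4 and comparison of leading coefficients give
$$\tilde y_j\sim y_j,\qquad \tilde y_{\tilde p(j)}\sim y_{p(j)}\qquad(j\ne k,k+1).\tag{10}$$
Also $\tilde y_k\not\sim y_k$, since $\tilde y_k$ has degree one in $x_{k+1}$.

The homogeneous primes of $R_{k+1}$ outside $R_{k-1}$ are $y_k$ and $y_{k+1}$ if $s(k)\ne k+1$. Otherwise there is only $y_{k+1}$. So the same alternative holds for both presentations.

(a) We must have $\tilde y_k\sim y_{k+1}$ and $\tilde y_{k+1}\sim y_k$. In these two relations, compare the coefficients of $x_{k+1}$ over $R_k$ and of $x_k$ over $\tilde R_k$, respectively. Together with (10), this gives $\tilde y_{\tilde p(\theta(j))}\sim y_{p(j)}$ for all $j$. Hence $\tilde p\theta=\theta p$, with $\theta(-\infty)=-\infty$.

(b) Here $\tilde y_{k+1}\sim y_{k+1}$ and $\tilde p(k+1)=p(k+1)=k$. By (10), $\tilde p(j)=p(j)$ for $j\ne k,k+1$. The only homogeneous prime of $R_{k-1}$ that is not prime in $R_{k+1}$ is $y_{p(k)}$, and there is none if $p(k)=-\infty$. So $\tilde p(k)=p(k)$ too. The two partitions are therefore equal, and $\theta$ preserves each class.

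By Proposition 3(c), $u_k\tilde u_k^{-1}$ is an $H$-fixed term in $y_1,\dots,y_{k-1}$, and it commutes with these variables. By Proposition 3(d) for $R_{k-1}$, it is a scalar. Lemma 2 now gives $\tilde q_k=q_k^{-1}$, that is, $\lambda_{k+1}\tilde\lambda_{k+1}=1$. ∎

Let $R$ be symmetric. By Lemmas 6 and 7, the classes of the presentation given by $\tau$ are the sets $\tau^{-1}(C)$, where $C$ runs over the original classes.

For $k\in\mathbf{ex}$ and $l=s(k)$, take two elements of $\Xi_N$ that begin with
$$k+1,\dots,l-1,\ k,\ l\qquad\text{and}\qquad k+1,\dots,l-1,\ l,\ k$$
and agree afterwards. Lemma 7(b) applies and gives $\lambda_l\lambda_k^*=1$. Hence, in the chart of Proposition 3,
$$q_k=\lambda_k^*\qquad(k\in\mathbf{ex}).\tag{11}$$

## 6. Proofs of the theorems

### Proof of Theorem A

Take the chart of Proposition 3, and let $B$ be the matrix with columns $b^k$.

**Skew-symmetrizability.** Computing the commutator of $u_k$ and $u_l$ from (2) in two ways gives
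$$q_k^{b_{kl}}q_l^{b_{lk}}=1\qquad(k,l\in\mathbf{ex}).\tag{12}$$
Raise this to the power $D_{\eta(k)}$ and use (11) and (B). As $q_k$ is not a root of unity, we get $D_{\eta(k)}b_{kl}+D_{\eta(l)}b_{lk}=0$.

**The initial seed.** Let $\rho(a,a')=\Omega^{1/2}(\bar a,\bar a')$, where $\Omega^{1/2}$ is the alternating bicharacter defined by the square roots in (A). By Proposition 3(b) and (2), $\rho(b^k,a)^2=q_k^{a_k}$. Condition (A) then gives $\rho(b^k,e_j)=1$ for $j\ne k$. Also $\nu_k=\rho(b^k,e_k)$ has square $q_k$.

For any $\zeta_1,\dots,\zeta_N\in K^*$, the formula
$$M(a)=\prod_{i<j}\rho(e_i,e_j)^{-a_ia_j}\cdot(\zeta_1y_1)^{a_1}\cdots(\zeta_Ny_N)^{a_N}$$
therefore defines a quantum seed $\Sigma=(M,B)$. We choose the $\zeta_j$ so that
$$\nu_k^{-1}M(b^k)=u_k\qquad(k\in\mathbf{ex}).$$
By Proposition 3(c), the $k$-th equation determines $\zeta_{s(k)}$ from the $\zeta_j$ with $j<s(k)$. So there is a unique solution with $\zeta_j=1$ whenever $p(j)=-\infty$.

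For this choice $V(\Sigma)=R$. Proposition 5 gives
$$\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma)=R,\tag{13}$$
and every seed mutation equivalent to $\Sigma$ has upper bound $R$.

**The other seeds.** Put $\Sigma_{\mathrm{id}}=\Sigma$. Suppose that $\Sigma_\tau$ is mutation equivalent to $\Sigma$ and has variables proportional to the $Y_{\tau,i}$. Let $\tau'\in\Xi_N$ differ from $\tau$ by one move.

In case (a) of Lemma 7, $Y_{\tau',i}\sim Y_{\tau,i}$ for all $i$, and we take $\Sigma_{\tau'}=\Sigma_\tau$.

In case (b), the proportionality fails at exactly one index $k$. This index is not the last of its class, so it is exchangeable both in $\Sigma_\tau$ and in the reindexed chart of the presentation $\tau'$. That chart has upper bound $R$ by Proposition 3. Compare it, by Lemma 2, with the charts of $\Sigma_\tau$ and of $\mu_k\Sigma_\tau$.

The first comparison shows that conjugation by the element $u_k$ of $\Sigma_\tau$ multiplies $Y_{\tau',k}$ by $q_k^{-1}$. So conjugation by $u_k'\sim u_k^{-1}$ multiplies it by $q_k\ne q_k^{-1}$. The second comparison then shows that $Y_{\tau',k}$ is proportional to the mutated variable. We take $\Sigma_{\tau'}=\mu_k\Sigma_\tau$.

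Since $\Xi_N$ is connected, this produces a seed $\Sigma_\tau$ for every $\tau$.

**Their exchange matrices.** By Proposition 5 and (11), the elements $u_k$ of $\Sigma_\tau$ are $H$-fixed and have $q_k=\lambda_k^*$. So the columns of its exchange matrix solve the equations in part 1. Two solutions differ by the exponent of an $H$-fixed central term, so they coincide by Proposition 3(d) for the presentation $\tau$. This proves parts 1 and 2.

**Generation.** For each $k$ there is $\tau\in\Xi_N$ with $\tau(1)=k$, and then $y_{\tau,1}=x_k$. So a scalar multiple of $x_k$ is a cluster variable, and $R\subseteq\mathcal A(\Sigma)$. With (13), this proves part 3. ∎

### Proof of Theorem B

Take the chart of Proposition 3. The $q_k$ are nonzero vectors in the rational vector space $K^*\otimes_{\mathbb Z}\mathbb Q$. Choose a linear functional $\varphi$ that vanishes on none of them.

Whenever $\varphi(q_k)<0$, replace $(u_k,b^k,q_k)$ by $(u_k^{-1},-b^k,q_k^{-1})$. This multiplies $w_k$ by a unit of $L_k$, so $V$ is unchanged. Now all $\varphi(q_k)$ are positive, and (12) gives
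$$\varphi(q_k)b_{kl}+\varphi(q_l)b_{lk}=0.$$
Thus the $\mathbf{ex}\times\mathbf{ex}$ part of $B$ is skew-symmetrizable.

Since $b_{s(k),k}=\pm1$, the construction of the initial seed applies unchanged and gives (13). If $R$ is symmetric, the paragraphs "The other seeds" and "Generation" also apply unchanged, and they give $R=\mathcal A(\Sigma)$. ∎

## References

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005), 1–52.

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005), 405–455.

[FG] V. V. Fock, A. B. Goncharov, *The quantum dilogarithm and representations of quantum cluster varieties*, Invent. Math. 175 (2009), 223–286.

[GW] K. R. Goodearl, R. B. Warfield, Jr., *An Introduction to Noncommutative Noetherian Rings*, 2nd ed., Cambridge University Press, 2004.

[GY14] K. R. Goodearl, M. T. Yakimov, *Quantum cluster algebras and quantum nilpotent algebras*, Proc. Natl. Acad. Sci. USA 111 (2014), 9696–9703.

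[GY16] K. R. Goodearl, M. T. Yakimov, *From quantum Ore extensions to quantum tori via noncommutative UFDs*, Adv. Math. 300 (2016), 672–716; arXiv:1208.6267.

[GY17] K. R. Goodearl, M. T. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, Mem. Amer. Math. Soc. 247 (2017), no. 1169; arXiv:1309.7869.

[GY23] K. R. Goodearl, M. T. Yakimov, *Cluster algebra structures on Poisson nilpotent algebras*, Mem. Amer. Math. Soc. 290 (2023); arXiv:1801.01963.

[J] D. A. Jordan, *Skew derivations of quantum tori and quantum spaces*, arXiv:2405.10848.

[LLM] Z. Liu, J.-H. Lu, Y. Mi, *Mutation matrices from Poisson CGL extensions*, arXiv:2607.07028.

[LLR] S. Launois, T. H. Lenagan, L. Rigal, *Quantum unique factorisation domains*, J. London Math. Soc. 74 (2006), 321–340.

[Y] M. Yakimov, *Maximal green sequences for quantum and Poisson CGL extensions*, arXiv:2603.14376.
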